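# FCNC $B_s$ and $\Lambda_b$ transitions to neutrinos: next-to-leading order QCD in a single Universal Extra Dimension scenario

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the two-loop $O(\alpha_s)$ correction to the $b\to s\nu\bar\nu$ Wilson coefficient in the model with one Universal Extra Dimension of radius $R$, including the whole tower of Kaluza-Klein gluons. The result is in closed form. It is complete at order $R^2$, finite terms included, and exact in $m_t/M_W$. The enhancement of $B_s\to\phi\nu\bar\nu$ and $\Lambda_b\to\Lambda\nu\bar\nu$ over the Standard Model is reduced to about 55% of the leading order value used so far.

## I. Introduction

Decays induced by $b\to s\nu\bar\nu$ are clean probes of short-distance physics, since local form factors are their only hadronic input. Belle II has reported evidence for $B^+\to K^+\nu\bar\nu$ [1]. A $Z$ factory could measure $B_s\to\phi\nu\bar\nu$ to about 2% [2] and $\Lambda_b\to\Lambda\nu\bar\nu$ to about 10% [3]. Updated Standard Model (SM) predictions exist for both modes [2,4].

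In the Appelquist-Cheng-Dobrescu (ACD) model [5], every SM field propagates on an orbifold $S^1/Z_2$ of radius $R$. The Kaluza-Klein (KK) modes affect low energy processes only through loops. LHC searches require $1/R\gtrsim1.4$ TeV [6].

Buras, Spranger and Weiler [7] obtained the $b\to s\nu\bar\nu$ coefficient of this model at leading order (LO). The large-$m_t$ term of the $Z$ vertex was also found in [8]. Colangelo, De Fazio, Ferrandes and Pham [9] used the LO coefficients to predict the $R$ dependence of $B_s$ and $\Lambda_b$ decays. They noted, as did Haisch and Weiler [10] for $b\to s\gamma$, that next-to-leading order (NLO) accuracy requires unknown two-loop graphs with KK gluons.

One-loop flavour amplitudes have since been extended to non-minimal boundary terms [11]. The one-loop corrections to KK masses and couplings are also known [12,13], and the cutoff sensitivity of higher loops was estimated in [5]. To our knowledge, however, no complete NLO coefficient for a flavour changing neutral current has been obtained in this model, although the SM one has long been available [14,15].

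Here we obtain it for the neutrino modes. We use the orbifold propagators of [12], a subtraction scheme like that of [13], the expansion by regions [16], and integration by parts for thermal sum-integrals [17].

The result is stated in Section II and derived in Section III. Section IV applies it to $B_s$ and $\Lambda_b$ decays, and Section V contains the conclusions.

## II. $b\to s\nu\bar\nu$ effective Hamiltonian

We neglect all fermion masses except $m_t$. The effective Hamiltonian is

$$
H=\frac{G_F}{\sqrt2}\frac{\alpha}{2\pi\sin^2\theta_W}V_{tb}V_{ts}^*\,X\;\bar s\gamma^\mu(1-\gamma_5)b\;\bar\nu\gamma_\mu(1-\gamma_5)\nu,\qquad X=X_{\rm SM}+\Delta X .\tag{2.1}
$$

Beyond LO the model needs a renormalization condition. We take the $\overline{\rm MS}$ coefficients of all boundary operators and all higher-dimensional bulk operators to vanish at a scale $\Lambda$, identified with the cutoff. This is the usual minimality assumption, applied also to the bulk operators that first require a counterterm at two loops.

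Let $m_t=m_t(\mu)$ be the six-flavour $\overline{\rm MS}$ mass, related to the pole mass as in the SM. Define

$$
x=\frac{m_t^2}{M_W^2},\qquad a=\frac{\alpha_sC_F}{4\pi}=\frac{\alpha_s}{3\pi},\qquad f=\frac1{x-1}-\frac{\ln x}{(x-1)^2}.
$$

Up to terms of order $\alpha_s^2$ or $R^4$, our result is

$$
\boxed{\;\Delta X=\frac{\pi^2}{96}\,m_t^2R^2\,\Big[\,x\,(1+a\,k_t)+1+a\,k_W\Big]\;}\tag{2.2}
$$

with

$$
\begin{aligned}
k_t&=24\ln\mu R-\tfrac{547}{30}\ln\Lambda R+\tfrac{11}{6}\ln m_tR+\tfrac{11}{12}f+h_t,\\
k_W&=12\ln\mu R+\tfrac{169}{6}\ln\Lambda R-25\ln m_tR+\left(\tfrac{28}{3}x-\tfrac92\right)f+h_W,
\end{aligned}\tag{2.3}
$$

$$
\begin{aligned}
h_t&=\tfrac{223}{60}\ln2\pi+\tfrac{233}{60}\,\frac{\zeta'(2)}{\zeta(2)}-\tfrac{15619}{900}\simeq-12.74,\\
h_W&=\tfrac{59}{12}\ln2\pi+\tfrac{41}{4}\,\frac{\zeta'(2)}{\zeta(2)}-\tfrac{749}{60}\simeq-9.29 .
\end{aligned}\tag{2.4}
$$

For $a=0$, Eq. (2.2) is the $R^2$ term of the coefficient in [7].

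## III. The Wilson coefficient at two loops

We work in Euclidean space with $R=1$ and $d=4-2\epsilon$ non-compact dimensions. Fifth components of momenta are integers, and

$$
\int_k=\frac{\Lambda^{2\epsilon}}{\Gamma(1+\epsilon)}\int\frac{d^dk}{\pi^{d/2}},\qquad T_\nu=\frac{\Gamma(\nu-d/2)}{\Gamma(\nu)\Gamma(1+\epsilon)} .
$$

Here $T_\nu$ is the tadpole integral of unit mass. Factors of $\Lambda^{2\epsilon}$ are restored in Section III E.

The electroweak boson carries momentum $k$, the gluon carries $l$, and $p=k+l$. With squares including the fifth component, set

$$
K=k^2,\quad L=l^2,\quad A=K+m^2,\quad B=p^2+m^2,\quad P=K+M_W^2 ,
$$

where $m$ is the bulk top mass parameter. External momenta vanish, so loops in the low energy theory are scaleless.

### A. The $Z$ penguin at one loop

We treat $Z_\mu$ as a constant field in the background Feynman gauge. Multiples of electric charge and baryon number may be added to its coupling. The corresponding backgrounds are pure gauge, and they drop out of the flavour changing vertex when the kinetic terms are diagonalized.

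We use this freedom to make the down quarks, the singlet top $U$ and the charged scalar $\varphi$ neutral. After $g/(2\cos\theta_W)$ is absorbed in $Z_\mu$, the doublet top $t$ and the $W^+$ have unit charge. The Higgs kinetic term and the gauge fixing each contribute $M_WZ_\mu$ to $W_\mu$–$\varphi$ mixing. The mixed propagator is therefore $-2M_WZ_\mu/P^2$.

In the space $(t,U)$ the quark propagator is, up to a factor $i$,

$$
S=(\not k+\hat m)^{-1},\qquad \hat m=-im\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$

For $\varphi$ exchange, inserting $\not Z$ on $t$ gives the $UU$ element $-m^2\not Z/A^2$. For $W$ exchange, a shift of $k$ moves the charge from $t$ and $W^+$ to $U$, with opposite sign. The same chain then appears between $\gamma_N\cdots\gamma_N$.

Adding the mixed graphs, the penguin part $C$ of $X$ is

$$
8M_W^2\,C=m^4I_t+m^2M_W^2I_W,\tag{3.1}
$$

$$
I_t^{(1)}=\sum_{k_5\ge0}\int_k\frac1{PA^2},\qquad I_W^{(1)}=\sum_{k_5\ge0}\int_k\left[\frac{2-\lambda}{PA^2}+\frac4{P^2A}\right].\tag{3.2}
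$$

Here $\lambda=d$ for the zero mode and $\lambda=d+1$ otherwise. The terms of (3.2) reproduce the SM function $C_0$ and the functions $C_n$ of [7]. At order $R^2$ each KK sum equals $\zeta(2)/2$.

### B. The two-loop integrand

Every graph has a single quark line passing through all the interactions. We may therefore let the quarks propagate on the circle and impose the orbifold projection on the two bosons.

Each boson propagator is half the sum of a direct term (D) and a reflected term (R) [12]. The reflected term reverses the fifth component of the momentum and of the vector index at one end. Quantities at that end carry a prime. We use the Feynman gauge for the gluon.

The condition $k'+l'=k+l$ gives the four sectors of Table I, where the first letter refers to the electroweak boson. We write $\lambda=\gamma_N\gamma_N'$ for the $W$ and $\kappa=\gamma_M\gamma'_M$ for the gluon. We also set

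$$
e=\frac{2(d-1)}d,\qquad c=\frac{(\kappa-2)(d-2)}d,\qquad J_M=\not p\,\gamma'_M+\gamma'_M\not k' .
$$

To project on $\not Z$, take $Z^2=1$ and ${\rm tr}\,1=1$, and average over the $d$ directions of $Z$. The required traces are

$$
\begin{aligned}
\alpha&={\rm tr}\big[\gamma_M\not p\gamma_M'\not k'+\not k\gamma_MJ_M-m^2\kappa\big]=2A+(2-\kappa)(B-L)-4m^2+\delta\alpha,\\
\beta&={\rm tr}\big[\gamma_M\not l\,J_M\big]=2k\cdot l+\kappa L+\delta\beta,\\
\eta&=\{\gamma_M,\not k\}\{\gamma'_M,\not k'\}=4K+\delta\eta,\\
\omega&={\rm tr}\big[G_M\not Z\not l'\gamma'_M\big]=cL+\delta\omega,\\
\tau&={\rm tr}\big[G_M^{A}\not Z\not l'\gamma'_M\big]=\tfrac e2(\kappa-2)L+\delta\tau .
\end{aligned}\tag{3.3}
$$

Here $G_M=\not Z\gamma_M\not l$, and $G_M^A$ is its totally antisymmetric part.

**Table I.** The four sectors. In the last three, $\pm n$ is the fifth component of the two unconstrained momenta.

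| | DD | RD | DR | RR |
|---|---|---|---|---|
| constraint | none | $k_5=0$ | $l_5=0$ | $p_5=0$ |
| $\lambda$ | $d+1$ | $d-1$ | $d+1$ | $d-1$ |
| $\kappa$ | $d+1$ | $d+1$ | $d-1$ | $d-1$ |
| $\delta\alpha$ | 0 | 0 | $-8n^2$ | $-2(d-1)n^2$ |
| $\delta\beta$ | 0 | 0 | 0 | $-2(d-1)n^2$ |
| $\delta\eta$ | 0 | 0 | $-8n^2$ | 0 |
| $\delta\omega$ | $e\,l_5^2$ | $e\,n^2$ | 0 | $(3-d)e\,n^2$ |
| $2\,\delta\tau$ | $e\,l_5^2$ | $e\,n^2$ | 0 | $(3-2d)e\,n^2$ |
| $\xi$ | $1-\kappa/2$ | $1-\kappa/2$ | $1-\kappa/2$ | $-(d+1)$ |
| $\sigma$ | 0 | $-1$ | 0 | $+1$ |

The quantity $\xi$ accounts for the external legs. In the first three sectors it is the wave function factor. In RR, the gluon loop turns an external quark into a KK mode of momentum $2l_5$. Since $\gamma_M\gamma_5\gamma_M'=-(d+1)\gamma_5$, each leg then contributes $-(d+1)/2$.

Let $w=1/A+1/L$. The quark line and gluon propagator give, for $\varphi$ exchange and mixed exchange respectively,

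$$
\begin{aligned}
L\,N_1&=\frac{2\alpha}{A^3B}+\frac{2\beta}{LA^2B}+\frac1{B^2}\left[\frac{\eta}{A^2}+\frac{4w\,k\cdot l}{A}+w^2\omega\right]+\frac{\xi}{LA^2},\\
L\,N_3&=\frac{\alpha}{A^2B}+\frac{\beta+2k\cdot l+\omega}{LAB}+\frac{\omega}{L^2B}+\frac{\xi}{LA}.
\end{aligned}\tag{3.4}
$$

The four terms of $N_1$ are the top self-energies, the Yukawa vertex corrections, the four graphs whose gluon spans the $Z$ vertex, and the legs. Those of $N_3$ are the self-energy, the two vertex corrections, the gluon joining $b$ to $s$, and the legs.

For $W$ exchange, every graph is $(2-\lambda)$ times the corresponding term of $N_1$, except the two vertex corrections. For these we use

$$
\gamma'_NG_M\gamma_N=(2-\lambda)G_M+4G_M^A-2|\sigma|\,(G_M+\gamma_5G_M\gamma_5).
$$

We trace the last two terms with the rest of the graph, $(J_M\not Z/A+\not ZJ_M/B)/(ABL^2)$, and call the result $N_2$.

Now write $[\nu_1\nu_2\nu_3]=A^{-\nu_1}B^{-\nu_2}L^{-\nu_3}$ and use $2k\cdot l=B-A-L$:

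$$
\begin{aligned}
N_1={}&(2\kappa+4)[211]+2c[121]+(2\delta\alpha-8m^2)[311]+(\delta\eta-4m^2)[221]\\
&+2(\kappa-2)\big([310]-[301]\big)+(c-2)\big([022]+[220]\big)+(\xi+2)[202]\\
&+2\delta\beta\,[212]+\delta\omega\big([221]+2[122]+[023]\big),\\[1mm]
N_2={}&4\tau\big([212]+[122]\big)+4\sigma\big(L+(d-1)n^2\big)\Big([212]+\tfrac{d-2}{d}[122]\Big),\\[1mm]
N_3={}&(\kappa+c)[111]+(\delta\alpha-4m^2)[211]+(\kappa-2)\big([210]-[201]\big)\\
&+(c-2)[012]+(\xi+2)[102]+\delta\beta\,[112]+\delta\omega\big([112]+[013]\big).
\end{aligned}\tag{3.5}
$$

The two-loop terms of (3.1), valid for any $R$, are

$$
I_t^{(2)}=\frac a4\sum\int_k\int_l\frac{N_1}{P},\qquad
I_W^{(2)}=\frac a4\sum\int_k\int_l\left[\frac{(2-\lambda)N_1+2N_2}{P}+\frac{4N_3}{P^2}\right].\tag{3.6}
$$

The sums run over the sectors and the allowed fifth components.

The term $k_5=l_5=0$ is the SM correction. We expand the remainder by regions [16]. Either all momenta are of order $1/R$, or one of $k,p,l$ is a soft zero mode. The soft-$l$ region is scaleless.

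### C. The hard region

At order $R^2$ we set $m=M_W=0$ in (3.6). Let $(\nu_1\nu_2\nu_3)$ denote the sum-integral of $K^{-\nu_1}(p^2)^{-\nu_2}L^{-\nu_3}$.

**Sector DD.** These integrals have the form of thermal sum-integrals, which are known to factorize [17]. We derive the cases needed. Define:

- $s_1=(311)$ and $s_2=(221)$;
- $u_j$, for $j=1,2,3$, as $(321)$ with the squared fifth component of the line of power $j$ in the numerator;
- $u_0$ and $u_4$ as $(222)$ and $(411)$ with numerator $k_5^2$;
- $\Pi=(320)=2\zeta(2\epsilon)\zeta(2+2\epsilon)/\epsilon$.

Orient the three lines so that their momenta sum to zero. Call their denominators $D_i$ and their fifth components $n_i$. Integration by parts gives, under the integral,

$$
F_{123}+2n_1\Big(\frac{\nu_1n_1}{D_1}-\frac{\nu_3n_3}{D_3}\Big)=0,\qquad F_{123}=d-2\nu_1-\nu_3+\nu_3\frac{D_2-D_1}{D_3}.
$$

Combining this with its image under $1\leftrightarrow3$ gives $n_2(n_3F_{123}+n_1F_{321})=0$.

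Apply the first identity to $(212),(221),(311),(131)$ and the second to $(222),(231),(141)$. Using $2n_1n_3=n_2^2-n_1^2-n_3^2$, one finds

$$
\begin{aligned}
(d-6)s_2+2\Pi-2s_1-2u_1+2u_2+6u_3&=0,\\
(d-5)s_2+4u_3+u_0&=0,\\
(d-7)s_1+\Pi-s_2+6u_4-u_1+u_2+u_3&=0,\\
(d-3)s_1+s_2-\Pi+u_1+3u_2-u_3&=0,\\
(d-6)u_0+4(u_1-u_2)&=0,\\
2(u_1-u_2)-2(d-4)u_3-u_0&=0,\\
(d-3)u_4-u_1+u_2+u_3&=0 .
\end{aligned}
$$

The solution is

$$
\begin{gathered}
s_2=0,\qquad s_1=\frac{-4\,\Pi}{(d-2)(d-7)},\qquad u_3=-\frac{u_0}4=\frac{\Pi-s_1}{d-9},\\
u_1=\Pi-\tfrac d4s_1+\tfrac52u_3,\qquad u_2=u_1-(d-6)u_3 .
\end{gathered}\tag{3.7}
$$

The three integrals in (3.6) become

$$
\begin{aligned}
N_1/P&\to(2d+6)s_1+(c+\xi)\Pi+e\,(u_1+2u_0+u_3),\\
N_2/P&\to2e\,[(d-1)s_1+u_2+u_0],\\
N_3/P^2&\to(d+1+c)s_1+(\xi+2)\Pi+e\,(u_2+u_3).
\end{aligned}\tag{3.8}
$$

**Sectors RD, DR and RR.** One line is massless and the other two have mass $|n|$. The sum over $n$ gives $2\zeta(2+4\epsilon)$. For powers $i,j$ on the massive lines and $r$ on the massless line, the remaining integral is the standard one (see [17]):

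$$
V_{ijr}=\frac{\Gamma(\frac d2-r)\,\Gamma(i+r-\frac d2)\,\Gamma(j+r-\frac d2)\,\Gamma(i+j+r-d)}{\Gamma(1+\epsilon)^2\,\Gamma(i)\,\Gamma(j)\,\Gamma(\frac d2)\,\Gamma(i+j+2r-d)} .\tag{3.9}
$$

Substituting (3.7)–(3.9) in (3.5) gives Table II.

**Table II.** Hard integrals, in units of $\Pi$ for DD and of $2\zeta(2+4\epsilon)$ otherwise.

| | $N_1/P$ | $N_2/P$ | $N_3/P^2$ |
|---|---|---|---|
| DD | $\frac{617}{60}-\frac{1399}{1800}\epsilon$ | $\frac{69}{10}-\frac{311}{100}\epsilon$ | $\frac{287}{60}+\frac{911}{1800}\epsilon$ |
| RD | $\frac{11}{24\epsilon}-\frac{287}{144}$ | $-\frac{35}{12\epsilon}+\frac{293}{72}$ | $\frac{29}{24\epsilon}-\frac{281}{144}$ |
| DR | $\frac2\epsilon-\frac{31}4$ | $\frac3{2\epsilon}-\frac14$ | $\frac1\epsilon-\frac{15}4$ |
| RR | $\frac{37}{12\epsilon}-\frac{41}8$ | $\frac5{2\epsilon}+3$ | $-\frac7{12\epsilon}-\frac{125}{24}$ |

### D. The soft regions and the box

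**Soft $p$.** This region occurs in DD and RR, each with weight $\frac12\sum_{n\ge1}$. Only terms proportional to $1/B^2$ contribute at order $R^2$, and $\int_pB^{-2}=m^{-2\epsilon}/\epsilon$. In their coefficients we set $A=L=P=K$ and integrate over $k$. In units of $n^{-2-2\epsilon}$,

$$
\begin{aligned}
N_1/P&\to\;2-\tfrac83\epsilon\ \ ({\rm DD}),&&-2-\tfrac43\epsilon\ \ ({\rm RR}),\\
N_2/P&\to\;5-\tfrac{10}3\epsilon\ \ ({\rm DD}),&&\phantom{-}1-4\epsilon\ \ ({\rm RR}).
\end{aligned}\tag{3.10}
$$

**Soft $k$.** This region is the average of DD and RD, summed over $n\ge1$. Thus $\lambda\to d$ and $\sigma\to-\frac12$. The gluon loop follows by expanding

$$
\int_l\frac1{B^iL^j}=\frac{\Gamma(i+j)\,T_{i+j}}{\Gamma(i)\Gamma(j)}\int_0^1\!dy\;\frac{y^{i-1}(1-y)^{j-1}}{[n^2+ym^2+y(1-y)K]^{\,i+j-d/2}} .
$$

The leading terms amount to the replacement $m\to m(1+\delta_0)$ in the one-loop SM amplitude, where

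$$
\delta_0=a\,\frac{d+3}{2\epsilon}\,\Lambda^{2\epsilon}\zeta(2\epsilon).\tag{3.11}
$$

The coefficients of $n^{-2-2\epsilon}$ are

$$
\begin{aligned}
N_1&\to-\Big(\frac{11}{24}+\frac{37}{48}\epsilon\Big)\frac1A-\frac{125}{24}\frac{m^2}{A^2}+\frac{17}3\frac{m^4}{A^3},\\
N_2&\to\Big(\frac{37}{12}-\frac{43}{24}\epsilon\Big)\frac1A-\frac{25}{12}\frac{m^2}{A^2},\\
N_3&\to-\frac{29}{24}-\frac7{48}\epsilon-\frac{13}8\frac{m^2}A+\frac{17}6\frac{m^4}{A^2}.
\end{aligned}\tag{3.12}
$$

Terms of order $\epsilon$ are kept only where the $k$ integral diverges.

The same parameter integral gives the $O(R^2)$ zero-mode self-energy and $W$ vertex. In units of $a\zeta(2)$, with $S\to S+S\Sigma S$,

$$
\begin{aligned}
\Sigma&=\left(\tfrac12m^2+\tfrac14K\right)\not k+\left(\tfrac52m^2+\tfrac56K\right)\hat m,\\
\Gamma_\mu&=-\left(m^2+\tfrac12K\right)\gamma_\mu+\tfrac14\not k\gamma_\mu\not k+\tfrac16\hat m\,(4k_\mu+\not k\gamma_\mu).
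\end{aligned}\tag{3.13}
$$

On shell, $\Sigma$ changes the mass by the fraction $-\frac{17}{12}m^2$ and the residue by $+\frac{17}{12}m^2$. The mass shift is part of the measured top mass, so we absorb it in the SM amplitude. The integrands of $I_t$ and $I_W$ in this region then become

$$
\begin{aligned}
I_t:&\quad-\frac1P\left[\frac{11}{24}\frac K{A^2}+\frac{37\,\epsilon}{48A}\right],\\
I_W:&\quad\frac1P\left[\Big(\frac{85}{12}-\frac{71}{24}\epsilon\Big)\frac1A+\frac7{12}\frac{m^2}{A^2}\right]-\frac1{P^2}\left[\frac{29}6\frac KA+\frac{7\epsilon}{12}\right].
\end{aligned}\tag{3.14}
$$

They are integrated with

$$
\int_k\frac1{PA}=m^{-2\epsilon}\Big[\frac1\epsilon+(x-1)f\Big],\qquad\int_k\frac{M_W^2}{PA^2}=f,\qquad\int_k\frac{M_W^2}{P^2A}=1-xf .
$$

**The box.** Its LO zero-mode contribution to $X$ is

$$
M_W^2\int_k\frac1{P^2}\Big(\frac1K-\frac1A\Big)=xf .
$$

After the GIM subtraction, any region with hard $k$ is of order $M_W^2m^2R^4$. Only soft $k$ contributes at order $R^2$.

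Next to a propagator, $\not k$ may be replaced by $-\hat m$ up to polynomial terms. By dimensional analysis these terms are linear in $k$ and independent of $m$, so they cancel by the GIM mechanism. The same holds for the gluon joining $b$ to $s$.

The replacement gives $\Gamma_\mu\to-\frac5{12}m^2\gamma_\mu+\frac12\hat mk_\mu$. Including the residue, the quark tensor $\gamma_\mu\not k\gamma_\nu/A$ changes by

$$
a\zeta(2)\,\frac{m^2}A\left[\tfrac7{12}\gamma_\mu\not k\gamma_\nu+\tfrac12(k_\mu\gamma_\nu+\gamma_\mu k_\nu)\right].\tag{3.15}
$$

The remaining integral converges, so four-dimensional algebra applies. On contraction with the neutrino line, $\gamma_\mu\not k\gamma_\nu$ gives $4K$ and $k_\mu\gamma_\nu+\gamma_\mu k_\nu$ gives $2K$. The $1/A$ term of the box is therefore multiplied by $1+\frac56a\zeta(2)m^2$. This is equivalent to adding $-\frac{20}3a\zeta(2)(1-xf)$ to $I_W$.

### E. Renormalization

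The one-loop quark self-energy with a reflected gluon has the pole

$$
-\frac a\epsilon\left[\tfrac14\gamma_\mu k_\mu+\tfrac52\,\gamma_5\frac{q_5+q_5'}2+\tfrac32\hat m\right].
$$

Here $q_5$ and $q_5'$ are the fifth momenta of the two quarks, and their difference is even. This is a boundary term. Gauge invariance fixes the gauge vertices, and the last term also fixes the Yukawa vertex.

A field rescaling removes the first term. The counterterm added to $S^{-1}$ is then

$$
\rho_K\,\gamma_5\frac{q_5+q_5'}2+\rho_Y\hat m,\qquad\rho_K=-\frac{9a}{4\epsilon},\qquad\rho_Y=-\frac{5a}{4\epsilon}.\tag{3.16}
$$

The coefficient $9/4$ agrees with the KK mass shift of [12].

Consider a one-loop KK graph with $i$ Yukawa couplings, of which $j$ are mass insertions. For $\varphi$, $W$ and mixed exchange, $(i,j)=(4,2),(2,2),(2,1)$.

- With a direct boson, (3.16) rescales $k_5$ and the Yukawa coupling.
- With a reflected boson, the counterterm reverses $k_5$. It gives a factor $\rho_Y(1-2n^2/K)$ at a mass insertion, $\rho_Y$ at a $\varphi$ vertex, and $-\rho_K/2$ on each external leg.

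The one-loop integral $T_3$ is accordingly replaced by

$$
{\rm D}:\ i\rho_YT_3-2j\rho_KT_4,\qquad{\rm R}:\ (i\rho_Y-\rho_K)T_3-2j\rho_YT_4 .\tag{3.17}
$$

These terms are added with the factors $1$, $2-\lambda$ and $4$ of (3.2).

Finally, the bare zero-mode mass is $m(1+\delta_0+\rho_Y)=m_t(\Lambda)(1-3a/\epsilon)$. The poles cancel in this relation, which gives

$$
m=m_t(\Lambda)\left[1+a\left(\tfrac72\ln2\pi\Lambda-\tfrac12\right)\right]\tag{3.18}
$$

for use in the one-loop KK term. Table III collects all contributions.

**Table III.** Terms of order $aR^2$ in (3.1), including the box.

| Source | Common factor | $I_t$ | $I_W$ |
|---|---|---|---|
| hard, DD | $\Lambda^{4\epsilon}(2\pi)^{2\epsilon}\zeta(2+2\epsilon)$ | $-\frac{617}{240\epsilon}+\frac{1399}{7200}$ | $-\frac{25}{48\epsilon}-\frac{6733}{1440}$ |
| hard, others | $\Lambda^{4\epsilon}\zeta(2+4\epsilon)$ | $\frac{133}{48\epsilon}-\frac{2141}{288}$ | $-\frac7{16\epsilon}+\frac{1649}{288}$ |
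| soft $p$ | $\Lambda^{4\epsilon}m^{-2\epsilon}\zeta(2+2\epsilon)$ | $-2$ | $\frac4\epsilon-\frac83$ |
| soft $k$ | $\Lambda^{4\epsilon}m^{-2\epsilon}\zeta(2+2\epsilon)$ | $-\frac{11}{24\epsilon}-\frac{37}{48}+\frac{11}{24}f$ | $\frac9{4\epsilon}-\frac{43}8+(\frac{14}3x-\frac94)f$ |
| Eq. (3.17) | $\Lambda^{2\epsilon}\zeta(2+2\epsilon)$ | $-\frac{37}{24\epsilon}+\frac73$ | $-\frac{55}{24\epsilon}+\frac54$ |
| Eq. (3.18) | $\zeta(2)$ | $7\ln2\pi\Lambda-1$ | $\frac72\ln2\pi\Lambda-\frac12$ |

The poles in the two columns add up to

$$
-\frac95\,\frac{\zeta(2)}\epsilon\qquad\text{and}\qquad3\,\frac{\zeta(2)}\epsilon .\tag{3.19}
$$

As verified below, this is the overall divergence of the uncompactified theory. It renormalizes the bulk operator $(\bar QY_uY_u^\dagger\gamma^MQ)(H^\dagger i\overleftrightarrow D_MH)$ and its $SU(2)$ triplet partner. In terms of four-dimensional couplings, their counterterm is proportional to $(\pi R)^2=6\zeta(2)R^2$. Minimal subtraction therefore removes exactly (3.19).

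Dividing the finite remainder by the LO value $\zeta(2)/2$ gives (2.3) and (2.4) at $\mu=\Lambda$. The relation $m_t(\Lambda)=m_t(\mu)[1-6a\ln(\Lambda/\mu)]$ then gives them for any $\mu$.

### F. Checks

**SM limit.** The term $k_5=l_5=0$ of (3.6) must reproduce the two-loop function $C_1^t(x)$ in Eq. (14) of [15]. We compare at two points, with the scale set to $m$.

- At $m=M_W$ it gives $m^2(I_t^{(2)}+I_W^{(2)})=a(10/\epsilon+35/6)$. Mass renormalization removes the pole and leaves $C_1^t(1)=35/36$.
- At $M_W=0$ it gives $m^2I_t^{(2)}=a(6/\epsilon+8-\pi^2)$, hence $C_1^t\to x(4/3-\pi^2/6)$ at large $x$.

Both values agree with [15].

**Boundary poles.** The sectors with a reflected gluon must be finite once (3.17) is included. Their hard, counterterm and soft-$p$ poles are

$$
I_t:\ \tfrac{61}{24}-\tfrac{37}{24}-1=0,\qquad I_W:\ \tfrac7{24}-\tfrac{55}{24}+2=0 .
$$

**Bulk pole.** In five uncompactified dimensions, $l_5^2\to L/5$. The massless one-loop bubble formula gives the ultraviolet poles $(311)\to-\zeta(2)/\epsilon$ and $(221)\to2\zeta(2)/\epsilon$. The three DD integrands then give $-\frac{36}5$, $\frac{48}5$ and $-\frac{36}5$ times $\zeta(2)/\epsilon$. Inserted in (3.6), these reproduce (3.19) without use of (3.7) or of any soft region.

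## IV. $B_s\to\phi\nu\bar\nu$ and $\Lambda_b\to\Lambda\nu\bar\nu$ decays

The Hamiltonian (2.1) contains a single operator. For either mode, any polarization and any missing energy,

$$
\frac{d\Gamma}{d\Gamma_{\rm SM}}=\left(1+\frac{\Delta X}{X_{\rm SM}}\right)^2 .\tag{4.1}
$$

Form factors cancel in this ratio. So do the CKM elements, when fixed by tree-level decays.

We take $m_t(m_t)=163$ GeV, $M_W=80.4$ GeV, $\alpha_s(m_t)=0.108$ and $X_{\rm SM}=1.463$ [4]. We run $\alpha_s$ and $m_t$ at one loop with six flavours. Table IV evaluates (2.2) at $\mu=1/R$ and $\Lambda R=10$. The first two columns lie below the LHC bound and are shown for comparison with [9].

**Table IV.** The first NLO error corresponds to $\mu R=2$ and $\frac12$, the second to $\Lambda R=5$ and $20$.

| $1/R$ (TeV) | 0.5 | 1.0 | 1.5 |
|---|---|---|---|
| $m_t(1/R)$ (GeV) | 151.6 | 145.6 | 142.4 |
| $10^3a$ | 10.10 | 9.41 | 9.04 |
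| $k_t$ | $-56.7$ | $-58.1$ | $-58.8$ |
| $k_W$ | 91.0 | 109.2 | 119.8 |
| $10^3\Delta X$, LO with $m_t(m_t)$ | 55.8 | 13.96 | 6.20 |
| $10^3\Delta X$, LO with $m_t(1/R)$ | 43.1 | 9.33 | 3.83 |
| $10^3\Delta X$, NLO | $32.5^{+2.2}_{-4.9}\pm2.4$ | $7.66^{+0.36}_{-0.84}\pm0.45$ | $3.29^{+0.13}_{-0.30}\pm0.17$ |
| Rate enhancement, LO with $m_t(m_t)$ | 7.8% | 1.92% | 0.85% |
| Rate enhancement, NLO | 4.5% | 1.05% | 0.45% |

The NLO shift is 0.53–0.58 times the conventional LO one. Part of the reduction comes from the scale of the top mass, which is undetermined at LO.

The corrections $ak_t\simeq-0.55$ and $ak_W\simeq1$ are separately large and partly cancel. The variations in Table IV may therefore understate higher orders. They also omit two-loop electroweak terms and $O(R^4)$ terms. The latter change the LO penguin shift by about 4% at $1/R=0.5$ TeV.

### A. $B_s\to\phi\nu\bar\nu$

With ${\cal B}_{\rm SM}=(9.93\pm0.72)\times10^{-6}$ [2], the central shifts at $1/R=0.5,\ 1,\ 1.5$ TeV are

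$$
{\cal B}-{\cal B}_{\rm SM}=(4.5,\ 1.0,\ 0.45)\times10^{-7}.\tag{4.2}
$$

The LO values are $(7.7,\ 1.9,\ 0.84)\times10^{-7}$. An enhancement of 2%, the projected experimental precision, corresponds to $1/R\simeq0.73$ TeV rather than 1 TeV.

### B. $\Lambda_b\to\Lambda\nu\bar\nu$

With ${\cal B}_{\rm SM}=(7.71\pm1.06)\times10^{-6}$ [4], the same radii give

$$
{\cal B}-{\cal B}_{\rm SM}=(3.5,\ 0.81,\ 0.35)\times10^{-7}.\tag{4.3}
$$

The LO values are $(6.0,\ 1.5,\ 0.66)\times10^{-7}$. All these shifts are below the present form factor uncertainty.

## V. Conclusions

Equations (2.2)–(2.4) give the complete NLO QCD correction to $b\to s\nu\bar\nu$ in the ACD model at order $R^2$. The correction nearly halves the predicted enhancement of $B_s\to\phi\nu\bar\nu$ and $\Lambda_b\to\Lambda\nu\bar\nu$. At fixed precision, it lowers the value of $1/R$ that these modes probe by about a quarter. In the range allowed by the LHC, the enhancement is about half a percent or less.

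The same coefficient applies to $B\to K^{(*)}\nu\bar\nu$ and to the top contribution to $K\to\pi\nu\bar\nu$. The radiative modes studied in [9] are not covered here. Their dipole coefficient requires a further expansion in the external momenta and remains known only at LO.

## References

[1] Belle II Collaboration, Phys. Rev. D 109, 112006 (2024).

[2] L. Li, M. Ruan, Y. Wang and Y. Wang, arXiv:2201.07374.

[3] Y. Amhis, M. Kenzie, M. Reboud and A. R. Wiederhold, arXiv:2309.11353.

[4] W. Altmannshofer, S. A. Gadam and K. Toner, Phys. Rev. D 111, 075005 (2025).

[5] T. Appelquist, H.-C. Cheng and B. A. Dobrescu, Phys. Rev. D 64, 035002 (2001).

[6] N. Deutschmann, T. Flacke and J. S. Kim, Phys. Lett. B 771, 515 (2017); for a Run 2 update see arXiv:2110.00500.

[7] A. J. Buras, M. Spranger and A. Weiler, Nucl. Phys. B 660, 225 (2003).

[8] J. F. Oliver, J. Papavassiliou and A. Santamaria, Phys. Rev. D 67, 056002 (2003).

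[9] P. Colangelo, F. De Fazio, R. Ferrandes and T. N. Pham, arXiv:0709.2817.

[10] U. Haisch and A. Weiler, hep-ph/0703064.

[11] A. Datta and A. Shaw, Phys. Rev. D 93, 055048 (2016).

[12] H. Georgi, A. K. Grant and G. Hailu, Phys. Lett. B 506, 207 (2001); H.-C. Cheng, K. T. Matchev and M. Schmaltz, Phys. Rev. D 66, 036005 (2002).

[13] A. Freitas, K. Kong and D. Wiegand, arXiv:1711.07526; A. Freitas and D. Wiegand, arXiv:1805.12142.

[14] G. Buchalla and A. J. Buras, Nucl. Phys. B 398, 285 (1993) and B 548, 309 (1999); M. Misiak and J. Urban, Phys. Lett. B 451, 161 (1999).

[15] C. Bobeth, M. Misiak and J. Urban, hep-ph/9910220.

[16] M. Beneke and V. A. Smirnov, Nucl. Phys. B 522, 321 (1998).

[17] M. Nishimura and Y. Schröder, JHEP 09 (2012) 051; A. I. Davydychev and Y. Schröder, arXiv:2210.10593; A. I. Davydychev, P. Navarrete and Y. Schröder, arXiv:2312.17367.
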